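# Elliptic curves over $\mathbb F_q(t)$, reciprocal $L$-functions and the conductor barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite field of characteristic at least 5. We compute, with a power saving, the mean trace of the $n$-th symmetric power of Frobenius over all elliptic curves of height $d$ over $\mathbb F_q(t)$, for $n$ up to $(25/2-\varepsilon)d$. This range exceeds the degree of the conductor, which is at most $12d$. The answer is the orthogonal Katz–Sarnak prediction times an arithmetic factor.

## 1. Introduction

Let $q$ be a power of a prime $p\ge5$, and let $H(k)$ be the space of binary forms of degree $k$ over $\mathbb F_q$. For $d\geq 1$, put $V_d=H(4d)\times H(6d)$. A pair $(a,b)\in V_d$ is *minimal* at a place $v$ of $\mathbb P^1$ if $v(a)<4$ or $v(b)<6$. Let $\mathcal E_d\subset V_d$ be the set of everywhere minimal pairs with $\Delta=4a^3+27b^2\neq0$. The curves $E:y^2=x^3+ax+b$ with $(a,b)\in\mathcal E_d$ are the elliptic curves of height $d$. By Grothendieck and Deligne (see [Ulm11]),
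$$L(E,T)=\det(1-qT\,\Theta_E)$$
for an orthogonal matrix $\Theta_E$ of size at most $12d-4$.

Katz and Sarnak [KS99] predict that the $\Theta_E$ behave like random orthogonal matrices. For $q\to\infty$, results of this kind follow from Deligne's equidistribution theorem; see [Kat05]. For $q$ fixed and $d\to\infty$ the problem is open, as is its analogue over $\mathbb Q$. Progress is measured by the degree $n$ of the symmetric functions of $\Theta_E$ that can be averaged.

For the power sums $\operatorname{Tr}\Theta_E^n$, Brumer [Bru92] reached $5/9$ of the degree of the conductor. Over $\mathbb Q$, and under Riemann hypotheses, Heath-Brown [HB04] reached $2/3$ and Young [You06] reached $7/9$. There are two natural barriers further on. At $n=10d$ the number of moduli equals the size of the family, so square-root cancellation for each modulus no longer suffices. At $n=12d$ one reaches the conductor.

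Our main result passes both barriers for the complete symmetric functions.

**Theorem 1.** *Let $\theta<25/2$. There is $\eta=\eta(\theta,p)>0$ such that, for $0\le n\le\theta d$,*
$$\frac1{\#\mathcal E_d}\sum_{E\in\mathcal E_d}\operatorname{Tr}\operatorname{Sym}^n\Theta_E=c_q\,\mathbf 1_{n\text{ even}}+O_{q,\theta}\big(q^{-n/5}+q^{-\eta d}\big),$$
*where, writing $|v|=q^{\deg v}$,*
$$c_q=\frac q{q-1}\prod_v\Big(1-\frac1{|v|}\Big)\Big(1+\frac{|v|-1}{|v|^2-|v|^{-8}}\Big).$$

The Haar integral of $\operatorname{Tr}\operatorname{Sym}^n$ over an orthogonal group is $\mathbf 1_{n\text{ even}}$, and $c_q\to1$ as $q\to\infty$. We do not assume that $q$ is large.

Theorem 1 falls short of the Katz–Sarnak density conjecture. It does not extend the known range for $\operatorname{Tr}\Theta_E^n$, and it gives no new information on ranks or root numbers.

What distinguishes the symmetric powers is that $q^n\operatorname{Tr}\operatorname{Sym}^n\Theta_E$ is the coefficient of $T^n$ in $1/L(E,T)$. This series is close to the singular series of the Weierstrass equation, which we now define. Let $N(v^k)$ be the number of solutions $(x,y)$ of the equation modulo $v^k$, with $N(v^0)=1$. Put
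$$S(v^k)=N(v^k)-|v|\,N(v^{k-1})\qquad(k\ge1).$$
Extend $S$ multiplicatively to effective divisors, and let
$$s_n(G)=\sum_{\deg D=n,\ D\cap G=\varnothing}S(D).$$
This is a function of $(a,b)$. Write $\mathbb E$ for the mean over $V_d$.

**Theorem 2.** *Let $Q,R$ be effective divisors and let $n\ge1$. Assume that $r=\deg R\le d$ and $n+\deg Q\le13d$. Let $w$ be a function of $(a,b)$ modulo $R$ with $|w|\le1$. Then*
$$\mathbb E\big[w\cdot s_n(Q+R)\big]\ll_{q,\varepsilon}q^{\,n-d+10r+\varepsilon d}\big(1+q^{2(n+\deg Q-12d)}\big).$$

The proof of Theorem 2 is given in §4. It begins, as in [You06], with completion in $(a,b)$ and reciprocity. The modulus $D$ then carries neither a primality condition nor a Möbius sign, so Poisson summation applies to the modulus itself. Below the conductor only the zero frequency occurs. To go further, we use the fact that the phase $B^3/P$ keeps its shape under the Legendre transform (compare [EKP02]). A second reciprocity then leaves a quadratic character sum.

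Theorem 1 is deduced in §5. The deduction uses the local computations of §3 and a sieve, proved in the appendix by Poonen's method [Poo03].

**Conventions.** Implied constants may depend on $q$ and $\varepsilon$, and $\varepsilon>0$ is arbitrarily small and may change from line to line. We set $H(k)=0$ for $k<0$, $T_v=T^{\deg v}$ and $|D|=q^{\deg D}$. A non-zero form and its divisor are denoted by the same letter. At each place we fix a uniformizer $\pi$ and a trivialization of $\mathcal O(1)$, so that forms become elements of the completed local ring $\mathcal O_v$. The quadratic character of the residue field is $\chi_v$.

A divisor of degree $O(d)$ contains $o(d)$ places. Hence a bounded factor at each of these places contributes $\ll q^{\varepsilon d}$ in total. By Rankin's trick, the number of effective divisors of degree $O(d)$ supported on these places is also $\ll q^{\varepsilon d}$.

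## 2. Residues and Gauss sums

### 2.1. Residues

Identify $\mathcal O(-2)$ with the canonical bundle, and fix a non-trivial additive character $\psi$ of $\mathbb F_q$. For a local meromorphic section $s$ of $\mathcal O(-2)$, put
$$\psi_v(s)=\psi(\operatorname{Tr}\operatorname{Res}_vs),\qquad \psi_D=\prod_{v\mid D}\psi_v.$$
The residue theorem says that $\prod_v\psi_v(s)=1$ for every rational section $s$.

Let $k\ge0$. By Serre duality, a finite collection of polar parts of sections of $\mathcal O(-2-k)$ pairs trivially with $H(k)$ if and only if it comes from a rational section. That section is unique.

### 2.2. Poisson summation

Let $M$ be a non-zero form, and let $\Phi$ be a function on the sections of $\mathcal O(k)$ modulo $M$. Let $\widehat\Phi(g)$ be the mean of $\Phi(f)\psi_M(-fg/M)$ over $f$ modulo $M$. For every $k\in\mathbb Z$,
$$\sum_{f\in H(k)}\Phi(f)=q^{k+1}\sum_{g\in H(\deg M-2-k)}\widehat\Phi(g).\tag{1}$$
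If $\Phi$ is a product of local functions, then $\widehat\Phi$ is the product of their transforms.

### 2.3. Weil indices

Let $s$ be a non-zero local section of $\mathcal O(-2-6d)$, and let $\gamma_v(s)$ be the Weil index of $y\mapsto\psi_v(sy^2)$. We use the following facts from [Wei64].

- We have $|\gamma_v(s)|=1$, and $\gamma_v(s)=1$ if $v(s)$ is even.
- For a unit $u$, we have $\gamma_v(us)=\chi_v(u)^{v(s)}\gamma_v(s)$.
- If $v(s)=-k\le0$, then $\sum_{y\bmod\pi^k}\psi_v(sy^2)=|v|^{k/2}\gamma_v(s)$.
- If $s$ is rational, then $\prod_v\gamma_v(s)=1$.

## 3. Local densities of Weierstrass equations

Put $f=x^3+ax+b$ and $F=y^2-f$. Orthogonality of characters gives
$$S(D)=|D|^{-1}\sum_\tau\ \sum_{x,y\bmod D}\psi_D(\tau F).\tag{2}$$
Here $\tau$ runs over the polar parts of sections of $\mathcal O(-2-6d)$ with polar divisor exactly $D$, and $x,y$ are sections of $\mathcal O(2d),\mathcal O(3d)$.

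Call a place $v$ *singular* if some $x\in\mathcal O_v$ satisfies $v(f(x))\ge2$ and $v(f'(x))\ge1$. Let $m_v\le\infty$ be the supremum of the integers $m$ with $v(a)\ge4m$ and $v(b)\ge6m$. Non-minimal places are singular.

Define
$$\lambda_v=\mathbf 1_{m_v=0}\cdot\big(1+S(v)T_v+\mathbf 1_{v\nmid\Delta}\,|v|T_v^2\big),\qquad Z_v=1+\sum_{k\ge1}S(v^k)T_v^k.$$
At a minimal place, $\lambda_v$ is the reciprocal of the Euler factor of $E$. Define $C_v=\sum_{k\ge0}c(v,k)T_v^k$ by
$$\lambda_v=Z_v+|v|T_v^2+C_v.\tag{3}$$
The coefficient $c(v,k)$ depends only on $(a,b)$ modulo $\pi^{\max(k,6)}$.

**Lemma 3.1.**

1. *If $v$ is not singular, then $C_v=0$.*
2. *If $v$ is singular, then $v(\Delta)\ge2$, and $c(v,k)=0$ for $k\ge2v(\Delta)+2$.*
3. *We have $|S(v)|\le2|v|^{1/2}$ and $|S(v^k)|\le3|v|^{k+\min(m_v,\lfloor k/6\rfloor)}$.*
4. *The mean of $C_v$ over $(a,b)\in\mathcal O_v^2$ is $-|v|^{-10}-T_v^2$.*

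*Proof.* (1) If $v\nmid\Delta$, Hensel's lemma gives $S(v^k)=0$ for $k\ge2$. If $v\mid\Delta$, the singular point of the reduction does not lift modulo $\pi^2$. Thus $N(v^k)=|v|^{k-1}(N(v)-1)$ for $k\ge2$. It follows that $S(v^2)=-|v|$ and that $S(v^k)=0$ for $k\ge3$.

(2) For every $x$, the discriminant lies in the ideal $(f(x),f'(x)^2)$. This gives the first claim. It also shows that $\Delta\in(F,F_x,F_y)$. So the gradient of $F$ has valuation at most $v(\Delta)$ at every solution modulo $\pi^{v(\Delta)+1}$. Hensel's lemma now gives $N(v^k)=|v|N(v^{k-1})$ for $k\ge2v(\Delta)+2$.

(3) The first bound is Hasse's. Let $\rho_l$ be the number of roots of $f$ modulo $\pi^l$. Summing (2) over $y$ and then over $\tau$, we find
$$S(v^k)=|v|^{k/2}(\rho_k-\rho_{k-1})\quad(k\text{ even}),\qquad|S(v^k)|\le|v|^{(k+1)/2}\rho_{k-1}\quad(k\text{ odd}).$$
It therefore suffices to prove that $\rho_l\le3|v|^{\lceil l/2\rceil+\min(m_v,\lfloor l/6\rfloor)}$.

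The set $\{x\in\mathcal O_v:v(f(x))\ge l\}$ is a union of at most three balls $x_0+\pi^j\mathcal O_v$ with $j\le l$. Such a ball contributes $|v|^{\lceil l/2\rceil+s}$ roots, where $s=\lfloor l/2\rfloor-j$. Since $|v|\ge5$, all coefficients of the cubic $f(x_0+\pi^jz)$ are divisible by $\pi^l$. In other words,
$$3j\ge l,\qquad v(x_0)\ge l-2j,\qquad v(3x_0^2+a)\ge l-j,\qquad v(f(x_0))\ge l.$$
If $s>0$, these inequalities give in turn $j\ge2s$, $l\ge6s$, $v(x_0)\ge2s$, $v(a)\ge4s$ and $v(b)\ge6s$. Hence $s\le\min(m_v,\lfloor l/6\rfloor)$.

(4) Averaging (2) over $b$ shows that $Z_v$ has mean $1$. Non-minimal pairs have measure $|v|^{-10}$ and satisfy $S(v)=0$. Pairs with $v\nmid\Delta$ have measure $1-|v|^{-1}$. So $\lambda_v$ has mean $1-|v|^{-10}+(|v|-1)T_v^2$, and the claim follows from (3). ∎

## 4. Proof of Theorem 2

The absolute values of the Fourier coefficients of $w$ have sum at most $q^r$. It is thus enough to prove the theorem, with $9r$ in place of $10r$, for a character
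$$w=\psi_R(-\xi a-\xi'b),$$
where $\xi,\xi'$ are polar parts bounded by $R$. Choose forms with divisors $Q$ and $R$, and put
$$\alpha=n+r-2-6d,\qquad\beta=\alpha+2d.$$

### 4.1. Reciprocity

Let $0\ne A\in H(\alpha)$ and $v\mid AQR$. We define a local function $\varphi_v(P,B)$, where $P$ and $B$ are sections of $\mathcal O(n)$ and $\mathcal O(\beta)$. It is zero unless the following conditions hold:

- $P$ is a unit at $v$;
- if $v\mid R$, then $A/(PR)$ and $B/(PR)$ have polar parts $\xi'$ and $\xi$ at $v$.

When they hold, we set
$$\varphi_v(P,B)=\chi_v(P)^{v(AR)}\,\psi_v\Big(\frac{B^3}{A^2RP}\Big).$$
The product $\varphi_A=\prod_{v\mid AQR}\varphi_v$ depends only on $P$ modulo $M=A^2RQ$ and on $B$ modulo $A^2R$.

**Lemma 4.1.** *There are complex numbers $u_A$ of modulus $1$ such that*
$$\mathbb E[w\,s_n(Q+R)]=\frac{q^{-n/2}}{q-1}\sum_{0\ne A\in H(\alpha)}u_A\sum_{0\neq P\in H(n)}\ \sum_{B\in H(\beta)}\varphi_A(P,B).$$

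*Proof.* Each $D$ is the divisor of $q-1$ forms $P$. Insert (2) and average over $a$ and $b$. By §2.1, a pair $(\tau,x)$ survives exactly when $(\tau,\xi')$ and $(\tau x,\xi)$ are the polar parts of rational sections $A/(PR)$ and $B/(PR)$. In that case $A$ is prime to $P$, and $x=B/A$ on $D$. Conversely, every such pair $(A,B)$ determines $(\tau,x)$.

By §2.3, the sum over $y$ equals
$$q^{n/2}\prod_{v\mid D}\gamma_v\Big(\frac A{PR}\Big)=q^{n/2}\prod_{v\mid AR}\gamma_v\Big(\frac A{PR}\Big)^{-1}=q^{n/2}u_A\prod_{v\mid AR}\chi_v(P)^{v(AR)},$$
with $u_A$ independent of $P$. By the residue theorem, the remaining factor is
$$\psi_D(-\tau x^3)=\psi_D\Big(-\frac{B^3}{A^2RP}\Big)=\psi_{AR}\Big(\frac{B^3}{A^2RP}\Big).\qquad∎$$

If $\alpha<0$, the mean vanishes. If $\alpha=r=\deg Q=0$, then $n=6d+2$, and the trivial bound $O(q^{n/2+2d})$ is sufficient. In all other cases $\varphi_A(0,B)=0$, so we may include $P=0$ and apply (1) to $P$. The dual variable $P^*$ has degree
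$$\nu=\deg M-2-n=n+\deg Q+3r-12d-6.$$
For $v\mid M$, let $\Phi_v(B)$ be the mean of $\varphi_v(P,B)\psi_v(PP^*/M)$ over $P\in\mathcal O_v$. Put
$$W(P^*)=\sum_{A\ne0}\Big|\sum_{B\in H(\beta)}\prod_{v\mid M}\Phi_v(B)\Big|.$$
We obtain
$$\mathbb E[w\,s_n(Q+R)]\ll q^{n/2}\sum_{P^*\in H(\nu)}W(P^*).\tag{4}$$

### 4.2. The zero frequency

**Proposition 4.2.** *We have $W(0)\ll q^{\beta-\alpha/2+\varepsilon d}$.*

*Proof.* At places $v\nmid A$ we use $|\Phi_v|\le1$. Let now $k=v(A)\ge1$ and $j=v(B)$.

If $v\mid R$, multiply $P$ by elements of $1+\pi^{v(R)}\mathcal O_v$. This shows that $\Phi_v(B)=0$ unless $3j\ge2k$.

If $v\nmid R$, then $\Phi_v(B)$ is a Gauss sum or a Ramanujan sum. Its absolute value is bounded as follows:

| | $3j\le2k-2$ | $3j=2k-1$ | $3j\ge2k$ |
|---|---|---|---|
| $k$ even | $0$ | $\lvert v\rvert^{-1}$ | $1$ |
| $k$ odd | $0$ | $\lvert v\rvert^{-1/2}$ | $0$ |

In each case $|\Phi_v|$ is bounded by a non-negative combination of indicator functions of conditions $\pi^i\mid B$ with $i\le k$. Since $\alpha\le\beta$, the form $B\in H(\beta)$ is equidistributed modulo $A$. The mean of $\prod_v|\Phi_v(B)|$ is therefore at most $\prod_{v\mid A}\mu_v(v(A))$, where we may take $\mu_v(k)=|v|^{-k/2}$ for $v\mid R$. For $v\nmid R$, the table allows us to take
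$$\mu_v(1)=\mu_v(3)=0,\qquad\mu_v(2)=2|v|^{-2},\qquad\mu_v(4)=|v|^{-3},\qquad\mu_v(5)=|v|^{-7/2},$$
and $\mu_v(k)=2|v|^{-2k/3}$ for $k\ge6$. Thus $\mu_v(k)\le2|v|^{-1-k/2}$ for all $v\nmid R$ and all $k\geq1$. Rankin's trick gives
$$W(0)\ll q^{\beta-\alpha/2+\varepsilon\alpha}\prod_{v\nmid R}\Big(1+\frac2{|v|}\sum_{k\ge1}|v|^{-\varepsilon k}\Big)\prod_{v\mid R}\frac1{1-|v|^{-\varepsilon}}.$$
The first product is bounded, and the second is $\ll q^{\varepsilon d}$. ∎

### 4.3. The non-zero frequencies

Fix $P^*\ne0$. Write the divisor of $A$ as $A_0+A_1$, where $A_0$ is supported on the zeros of $P^*QR$ and $A_1$ is disjoint from them. We take Fourier transforms in $B$ with respect to the modulus $A^2R$, and call the dual variable $B^*$.

**Lemma 4.3.** *Let $k=v(A)\ge1$.*

1. *We have $|\Phi_v(B)|\le2|v|^{\min(k,v(P^*))-k}$.*
2. *If $v\mid A_1$, then $\widehat\Phi_v(B^*)=0$ unless $B^*$ is a unit at $v$. In that case,*
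$$\widehat\Phi_v(B^*)=|v|^{-2k}\,\chi_v(3B^*)^k\,\psi_v\Big(-\frac{QB^{*3}}{27A^2RP^*}\Big).$$

*Proof.* The additive character in the definition of $\Phi_v$ is
$$\psi_v\big((QB^3/P+P^*P)/M\big).$$

(1) Put $s=v(M)-k$. Then $s\ge\max(1,v(R))$ and $2s\ge v(M)$. Replace $P$ by $P(1+\pi^sz)$ and average over $z\in\mathcal O_v$. Only the units $P$ with
$$P^*P^2\equiv QB^3\pmod{\pi^k}$$
contribute. If $v(P^*)<k$, this congruence determines $P^2$ modulo $\pi^{k-v(P^*)}$, which gives the bound. Otherwise the bound is trivial.

(2) Here $R$ and $Y=P^*/Q$ are units. We must average $\chi_v(P)^k\psi_v(h/(A^2R))$ over $(P,B)$ modulo $\pi^{2k}$, where
$$h=B^3/P+YP-B^*B$$
and non-units $P$ contribute zero. Translating $P$ and $B$ by multiples of $\pi^k$ leaves only the classes modulo $\pi^k$ on which
$$Y\equiv B^3/P^2,\qquad B^*\equiv3B^2/P.$$
These congruences force $B$ and $B^*$ to be units. They then have a single solution class, represented by
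$$B=\frac{B^{*2}}{9Y},\qquad P=\frac{B^{*3}}{27Y^2}.$$
This class has measure $|v|^{-2k}$. At its representative we have $\chi_v(P)=\chi_v(3B^*)$ and $h=-YP=-B^{*3}/(27Y)$. ∎

**Proposition 4.4.** *For $P^*\ne0$, we have $W(P^*)\ll q^{\beta-\alpha/2+\nu+2r+\varepsilon d}$.*

*Proof.* Fix $A$ for the moment. Let $\Phi^{(0)}$ be the product of the $\Phi_v$ with $v\mid M$ and $v\nmid A_1$. It is a function of $B$ modulo $2A_0+R$. By Lemma 4.3(1),
$$\sup|\Phi^{(0)}|\ll q^{\varepsilon d}\min\big(1,q^\nu/|A_0|\big).\tag{5}$$

Apply (1) to $B$. The dual variable has degree $\beta^*=\alpha+r-2-2d$, and $QB^{*3}/(27A^2RP^*)$ is a rational section of $\mathcal O(-2)$. The residue theorem therefore moves the additive characters of Lemma 4.3(2) to the places outside $A_1$. This yields
$$\Big|\sum_B\prod_v\Phi_v(B)\Big|=\frac{q^{\beta+1}}{|A_1|^{2}}\,\Big|\sum_{B^*\in H(\beta^*)}\chi(B^*)\,g(B^*)\Big|.\tag{6}$$
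Here $\chi=\prod_{v\mid A_1}\chi_v^{v(A)}$ is extended by zero to forms that are not prime to $A_1$, and
$$g(B^*)=\widehat{\Phi^{(0)}}(B^*)\prod_{v\nmid A_1}\psi_v\Big(\frac{QB^{*3}}{27A^2RP^*}\Big).$$
The function $g$ is periodic modulo the divisor $N=2A_0+R+P^*$, which is disjoint from $A_1$. Let $\|g\|$ be its root mean square. Parseval's identity modulo $2A_0+R$ gives
$$|N|^{1/2}\|g\|\le q^{\nu/2}\sup|\Phi^{(0)}|.\tag{7}$$

We estimate the sum in (6) by the Pólya–Vinogradov method. Put $X=q^{\beta^*+1}$, so that $X\le q^\alpha\le|A_1||N|$. Apply (1) modulo $A_1+N$. The dual variable takes $|A_1||N|/X$ values, and at most $\max(|A_1|/X,1)$ of them lie in any one class modulo $N$. Let $A_2$ be the sum of the places of odd multiplicity in $A_1$. Then $|\widehat\chi|\le|A_2|^{-1/2}$. By Cauchy–Schwarz and Parseval,
$$\Big|\sum_{B^*}\chi(B^*)g(B^*)\Big|\le|A_2|^{-1/2}\,|A_1|^{1/2}\max(|A_1|,X)^{1/2}\,|N|^{1/2}\|g\|.\tag{8}$$

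Now fix $A_0$ and sum over $A_1$, which has degree $e=\alpha-\deg A_0$. Since $A_1-A_2$ is twice an effective divisor,
$$\sum_{A_1}|A_2|^{-1/2}\ll(e+1)q^{e/2}.$$
Combining this with (5)–(8), we see that the contribution of $A_0$ to $W(P^*)$ is
$$\ll q^{\beta-\alpha/2+\nu/2+\varepsilon d}\cdot|A_0|\max\big(|A_0|^{-1},q^{r-2d}\big)^{1/2}\min\big(1,q^\nu/|A_0|\big).$$
The factor after the dot is at most $\max(q^{\nu/2},q^{\nu+r/2-d})$. This is at most $q^{\nu/2+2r}$, because $\nu\le d+3r$. Finally, there are $\ll q^{\varepsilon d}$ choices of $A_0$. ∎

To finish, insert Propositions 4.2 and 4.4 in (4). Since $n/2+\beta-\alpha/2=n-d+r/2-1$, we get
$$\mathbb E[w\,s_n(Q+R)]\ll q^{n-d+r/2+\varepsilon d}\big(1+q^{2\nu+2r}\big)\ll q^{n-d+9r+\varepsilon d}\big(1+q^{2(n+\deg Q-12d)}\big).$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 1

For $(a,b)\in\mathcal E_d$, let $h_n$ be the coefficient of $T^n$ in $1/L(E,T)$. For the other pairs in $V_d$, let $h_n=0$. If $\Delta\ne0$, then $\sum_n h_nT^n=\prod_v\lambda_v$. We assume throughout that $n\le\theta d$. We put $z=\delta d$, where $0<\delta\leq1/3$ will be chosen small in terms of $\theta$.

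### 5.1. Truncation

Let $\sigma$ consist of a finite set $\Sigma$ of places and integers $k_v\ge0$ for $v\in\Sigma$. Put
$$c(\sigma)=\prod_{v\in\Sigma}c(v,k_v),\qquad\deg\sigma=\sum_{v\in\Sigma} k_v\deg v,\qquad R_\sigma=\sum_{v\in\Sigma}\max(k_v,6)\,v.$$
Expanding the product of (3) over all places, we find for $\Delta\neq0$ that
$$h_n=\sum_{\sigma,Q}|Q|\,c(\sigma)\,s_j(Q+R_\sigma),\qquad j=n-2\deg Q-\deg\sigma\ge0.\tag{9}$$
Here $Q$ runs over the reduced divisors disjoint from $\Sigma$. For every pair in $V_d$, define $h_n^\flat$ by the same sum restricted to $\deg R_\sigma\le3z$. There are $\ll q^{O(z)}$ such $\sigma$, and each has $|c(\sigma)|\le q^{O(z)}$ by Lemma 3.1(3).

Let $\mathcal B\subset V_d$ be the set of pairs for which either $\Delta=0$ or
$$\sum_{v\text{ singular}}v(\Delta)\deg v>z.$$
By Lemma 3.1(1) and (2), if $c(v,k)\ne0$, then $v$ is singular and $\max(k,6)\le3v(\Delta)$. Hence $h_n=h_n^\flat$ outside $\mathcal B$.

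**Proposition 5.1.** *If $\delta$ is small enough, there is $\eta=\eta(\delta,p)>0$ such that $\mathbb E|h_n-h_n^\flat|\ll q^{n-\eta d}$.*

*Proof.* Suppose first that $\Delta\ne0$, and work in the disc $|T|\le q^{-1-\varepsilon}$. We claim that $1/L(E,T)\ll q^{\varepsilon d}$ there.

If $E$ is constant, then $1/L$ is a polynomial of degree $4$ with bounded coefficients. Otherwise, write $\log L=\sum_k t_kT^k/k$. Deligne's bound gives $|t_k|\le12d\,q^k$, and Hasse's bound gives $|t_k|\le4q^{3k/2}$. Therefore
$$|\log L|\le\sum_{k\geq1}\min(12d,4q^{k/2})\,q^{-\varepsilon k}=o(d),$$
which proves the claim.

Let $L_v$ be the Euler factors of $E$. They satisfy $|L_v|\le4$ in the disc. For any finite set $G$ of places,
$$\sum_js_j(G)T^j=L(E,T)^{-1}\prod_{v\in G}L_v\prod_{v\notin G}Z_vL_v.$$
If $v\nmid\Delta$, then $Z_vL_v=1-|v|T_v^2L_v=1+O(|v|^{-1-2\varepsilon})$. If $v\mid\Delta$, then by Lemma 3.1(3) the absolute values of the terms of $Z_v$ and of $C_v$ have sum $\ll|v|^{m_v}$.

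Apply Cauchy's inequality to each $s_j$ in (9), and sum the absolute values. The sum over $Q$ contributes the convergent product $\prod_v(1+4|v|^{-1-2\varepsilon})$. We obtain
$$|h_n|+|h_n^\flat|\ll q^{n+\varepsilon d}\,U,\qquad U=\prod_v|v|^{m_v}.$$
The divisor $\sum m_vv$ has degree $g\le d$. A given divisor of degree $g$ occurs in this way with probability at most $q^{-10g}$. Hence $\mathbb E[\mathbf 1_{\Delta\ne0}U^2]\ll1$. By Cauchy–Schwarz and Proposition A.1, the pairs in $\mathcal B$ with $\Delta\ne0$ contribute
$$\ll q^{n+\varepsilon d}\big(q^{-z/16}+q^{-3d/p}\big).$$

Suppose next that $\Delta=0$. Then $(a,b)=(-3u^2,2u^3)$ with $u\in H(2d)$, which happens with probability $O(q^{-8d})$. By Lemma 3.1(3), the products $\prod_vZ_v$ and $\prod_v(1+|v|T_v^2)$ converge absolutely for $|T|=q^{-3/2-\varepsilon}$, uniformly in $(a,b)$. So $h_n^\flat\ll q^{3n/2+O(z)+\varepsilon d}$. Since $n/2-8d\le-7d/4$, these pairs contribute $O(q^{n-d})$ when $\delta$ is small. ∎

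### 5.2. The terms with $j\ge1$

Apply Theorem 2 with $R=R_\sigma$, with $w$ proportional to $c(\sigma)$, and with $j$ in place of $n$. Its hypotheses hold because $3z\le d$ and $j+\deg Q\le n$. For each $\sigma$, we have $\sum_Q|Q|q^j\ll(n+1)q^n$. The terms with $j\ge1$ therefore contribute
$$\ll q^{n+O(z)+\varepsilon d}\big(q^{-d}+q^{2n-25d}\big)$$
to $\mathbb E[h_n^\flat]$. As $\theta<25/2$, this is $O(q^{n-\eta d})$ for some $\eta>0$ when $\delta$ is small.

### 5.3. The terms with $j=0$

The set $V_d$ is equidistributed modulo $R_\sigma$, so $\mathbb E[c(\sigma)]$ is the product of the local means in Lemma 3.1(4). Without the restriction $\deg R_\sigma\le3z$, the sum of these products over the terms with $j=0$ is the coefficient $g_n$ of $T^n$ in
$$\mathcal G(T)=\prod_v\big(1-|v|^{-10}+(|v|-1)T_v^2\big).$$
Only $k_v\in\{0,2\}$ contribute, so the omitted terms have $\deg\Sigma>z/2$. Their sum is
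$$\ll q^n\sum_{\deg\Sigma>z/2}\ \prod_{v\in\Sigma}2|v|^{-2}\ll q^{n-z/4}.$$
Together with §5.1 and §5.2, this proves that
$$\mathbb E[h_n]=g_n+O(q^{n-\eta d})\qquad(0\le n\le\theta d).\tag{10}$$
For $n=0$, this says that $\#\mathcal E_d/\#V_d=g_0+O(q^{-\eta d})$, and $g_0>0$.

Finally, write
$$\frac{\mathcal G(T)}{g_0}=\frac1{(1-qT^2)(1-q^2T^2)}\prod_v\big(1-|v|T_v^2\big)\Big(1+\frac{(|v|-1)T_v^2}{1-|v|^{-10}}\Big).$$
The last product converges absolutely for $|T|<q^{-3/4}$. Moving the contour across the poles $T=\pm1/q$ to the circle $|T|=q^{-4/5}$ gives
$$g_n/g_0=c_q\,q^n\,\mathbf 1_{n\text{ even}}+O(q^{4n/5}).$$
Since $h_n=q^n\operatorname{Tr}\operatorname{Sym}^n\Theta_E$ on $\mathcal E_d$, Theorem 1 follows from (10). ∎

## Appendix A. A sieve for singular places

**Proposition A.1.** *For $0<z\le d$, we have $\#\mathcal B/\#V_d\ll q^{-z/8}+q^{-6d/p}$.*

*Proof.* We may discard the pairs with $\Delta=0$, whose proportion is $O(q^{-8d})$.

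Suppose first that some singular place $v$ has degree greater than $2d$. View $a,b$ as polynomials in $t$, with derivatives $\dot a,\dot b$. Choose a polynomial $x$ with $v^2\mid f(x)$ and $v\mid3x^2+a$. Differentiating gives $v\mid\dot ax+\dot b$. Hence $v$ divides
$$J=a\dot a^2+3\dot b^2,$$
a polynomial of degree less than $12d$.

For each $a$, the equation $J=0$ leaves at most two values of $\dot b$. It therefore holds with probability $O(q^{-4d})$.

If $J\ne0$, replace $b$ by $b+u^p$, where $u$ runs over the polynomials of degree at most $6d/p$. This does not change $J$, which has at most five prime factors $v$ of degree greater than $2d$. For each of them, the map $u\mapsto u^p\bmod v$ is injective, so $v\mid\Delta$ holds for at most two values of $u$. This case thus has probability $O(q^{-6d/p})$.

Suppose now that $(a,b)\in\mathcal B$ and that all singular places have degree at most $2d$. Then $\Delta$ is divisible by a divisor $G$ whose multiplicities are all at least $2$, with $z<\deg G\le4d$. Indeed, if some singular place $v$ has degree greater than $z$, take $G=2v$. Otherwise, build $G$ from the singular places by adding $2v$ or $v$ at each step, and stop once the degree exceeds $z$.

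The set $V_d$ is equidistributed modulo such a $G$. For $k\ge2$, the local probability that $v^k\mid\Delta$ is at most $2|v|^{-\max(2,k/2)}$. The exponent $2$ comes from the smoothness of the curve $\Delta=0$ away from the origin. The exponent $k/2$ comes from viewing $\Delta$ as a quadratic polynomial in $b$. The probability that some such $G$ divides $\Delta$ is therefore at most
$$q^{-z/8}\prod_v\Big(1+\sum_{k\ge2}2|v|^{k/8-\max(2,k/2)}\Big)\ll q^{-z/8}.\qquad∎$$
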